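\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Sc}{\mathcal S_c}
\newcommand{\Nc}{\mathcal N_c}
\newcommand{\A}{\mathcal A}
\newcommand{\Lo}{\mathcal L}
\newcommand{\Up}{\mathcal U}
\newcommand{\X}{\mathcal X}
\newcommand{\HA}{H^1_{\mathrm{at}}}
\newcommand{\one}{\mathbf 1}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\supp}{\operatorname{supp}}
\allowdisplaybreaks
\usepackage[colorlinks,citecolor=blue]{hyperref}

\begin{document}

\title[Restricted cones on a manifold with ends]{Short proofs of the Hardy space and multiplier theorems for restricted cones on a manifold with ends}
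\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Li and Yan recently defined a Hardy space on the non-doubling
manifold $\mathbb R^m\sharp(\mathbb R^n\times\mathbb S^{m-n})$, $m>n\geq3$,
by a Poisson area function over horizontally restricted cones. They proved
two-sided $L^p$ bounds for this function, atomic and maximal
characterizations of the space, its real interpolation with $L^2$, and a
Mihlin multiplier theorem. We give short proofs of these results under the
same hypotheses. The main step is an absorption argument, which controls the
Poisson extension at large heights by its gradient at small heights. One
Calder\'on formula then gives the embedding into $L^1$, the atoms, the
reverse $L^p$ estimate and the interpolation identity together. The
multiplier theorem follows from one Duhamel formula on the large end.
\end{abstract}

\maketitle

\section{Introduction}

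Fefferman and Stein \cite{FS} showed that the Euclidean Hardy spaces can be
described either by the area integral of the Poisson extension or by its
non-tangential maximal function. For $1<p<\infty$, the vertical versions of
these two operators are bounded on $L^p$ for every symmetric diffusion
semigroup \cite{Stein}. The conical versions depend on the geometry, and
their usual theory needs a doubling measure.

Connected sums give a basic example without doubling. Fix $m>n\geq3$ and a
complete connected manifold
$$
M=\mathbb R^m\sharp(\mathbb R^n\times\mathbb S^{m-n})=K\cup E_m\cup E_n .
$$
Here $K$ is compact with smooth boundary. The ends $E_m$ and $E_n$ are
isometric to the regions $|x|>r_0$ of the two models, where $r_0\geq1$ and
$|x|$ is the radius in the Euclidean factor. Let $d$ be the distance, $\mu$
the volume, $V(x,r)=\mu(B(x,r))$, and $\Delta\geq0$ the Laplace--Beltrami
operator. Put
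$$
\rho(x)=1+d(x,K),\qquad P_t=e^{-t\sqrt\Delta},\qquad
u(y,t)=P_tf(y),\qquad \nabla u=(\nabla_yu,\partial_tu).
$$

The heat kernel of $M$ was estimated by Grigor'yan and Saloff-Coste
\cite{GS}. Maximal functions on $M$ were studied in \cite{DLS}, the
holomorphic functional calculus in \cite{BDLW}, and vertical and horizontal
square functions in \cite{BS}. The conical theory is due to Chen, Li and Yan
\cite{CLY}. Their four principal results are Theorems \ref{thm:A},
\ref{thm:B}, \ref{thm:C} and \ref{thm:D} below, the central one being
Theorem \ref{thm:C}. We give new proofs of all four. No result of \cite{CLY}
is assumed.

The first theorem concerns the full cones
$\Gamma^\beta(x)=\{(y,t):d(x,y)<\beta t\}$. Write $\Gamma=\Gamma^1$ and
$$
\mathcal N^\beta f(x)=\sup_{\Gamma^\beta(x)}|u|,\qquad
Sf(x)^2=\iint_{\Gamma(x)}|\nabla u|^2\,\frac{t\,d\mu(y)\,dt}{V(y,t)} .
$$

\begin{theorem}\label{thm:A}
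Given $1<p<2$ and $\beta>0$, one can find nonnegative
$f_R\in C_c^\infty(M)$, for all large $R$, with
$$
\frac{\|\mathcal N^\beta f_R\|_{L^{p,\infty}}}{\|f_R\|_p}\gtrsim R^{(m-n)/p},
\qquad
\frac{\|Sf_R\|_{L^{p,\infty}}}{\|f_R\|_p}\gtrsim R^{(m-n)(1/p-1/2)} .
$$
\end{theorem}

For $0<c\leq1/100$, the restricted cones of \cite{CLY} are
$$
\Gamma_c(x)=\{(y,t):t>0,\ d(x,y)<\min(t,c\rho(x))\}.
$$
Define $\Nc f$ and $\Sc f$ by the same two formulas, with $\Gamma_c(x)$ as
the cone.

\begin{theorem}\label{thm:B}
The restricted operators have the following properties.
\begin{enumerate}[(1)]
\item $\Nc$ is bounded from $L^1$ to $L^{1,\infty}$, and on $L^p$ for
$1<p\leq\infty$.
\item If $f\in L^1+L^\infty$ and $\lambda>0$, then
$$
\mu\{\Sc f>\lambda\}\leq C\mu\{\Nc f>\lambda\}
+\frac C{\lambda^2}\int_0^\lambda s\,\mu\{\Nc f>s\}\,ds .
$$
\item $\|\Sc f\|_p\leq C_p\|f\|_p$ for $f\in L^p$ and $1<p\leq2$.
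\item $\|f\|_p\leq C_p\|\Sc f\|_p$ for $f\in L^p$ and $1<p\leq2$.
\end{enumerate}
\end{theorem}

Like \cite{CLY}, which follows \cite{L} at this point, we prove (2) with a
cutoff function. Our cutoff has compact support in the open half-space and
treats all heights at once. It therefore needs neither boundary limits nor
pointwise gradient estimates.

\begin{definition}\label{def:H}
The space $H^1_{S_c}(M)$ is the completion of $\{f\in L^2:\Sc f\in L^1\}$ in
the norm $\|\Sc f\|_1$. Fix $0<\delta\leq1/4$. An \emph{atom} is a function
$a=\Delta b$, where $b\in\Dom\Delta$ is supported in a ball $B=B(x,r)$ with
$r\leq\delta\rho(x)$, and
$$
\|b\|_2\leq r^2\mu(B)^{-1/2},\qquad \|\Delta b\|_2\leq\mu(B)^{-1/2}.
$$
The space $\HA$ consists of the $L^1$ sums $\sum\lambda_\nu a_\nu$ of atoms
with $\sum|\lambda_\nu|<\infty$. Its norm is the infimum of
$\sum|\lambda_\nu|$.
\end{definition}

Since $\|a\|_1\leq1$, the space $\HA$ is a quotient of an $\ell^1$ space. It
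is thus a Banach space contained in $L^1$, and every atomic series converges
in it.

\begin{theorem}\label{thm:C}
Let $0<c\leq1/100$ and $0<\delta\leq1/4$.
\begin{enumerate}[(i)]
\item $H^1_{S_c}(M)=\HA$ with equivalent norms. In particular, the
completion embeds injectively into $L^1(M)$.
\item $H^1_{S_c}(M)=\{f\in L^1:\Nc f\in L^1\}$, and
$\|f\|_{H^1_{S_c}}\approx\|\Nc f\|_1$.
\item $(H^1_{S_c}(M),L^2)_{2-2/p,p}=L^p$ with equivalent norms, for $1<p<2$.
\end{enumerate}
\end{theorem}

Put $\X_1=\HA$, and $\X_p=(\HA,L^2)_{2-2/p,p}$ for $1<p<2$. The difficult
half of each assertion in Theorem \ref{thm:C}, as well as
Theorem \ref{thm:B}(4) for $p<2$, comes from the single inequality
\begin{equation}\label{eq:key}
\|f\|_{\X_p}\leq C_p\|\Sc f\|_p,\qquad f\in L^1+L^2,\quad 1\leq p<2 .
\end{equation}
To prove it, we split the Calder\'on reproducing formula along the graph
$t=\varepsilon\rho(y)$. Below the graph all balls are doubling, and a
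classical stopping time applies. The new point is the estimate
\begin{equation}\label{eq:key2}
\iint_{t>\varepsilon\rho(y)}|t\partial_tu|^p\,\frac{d\mu\,dt}t
\leq C\|\Sc f\|_p^p,\qquad 1\leq p\leq2 .
\end{equation}
It holds because $P_t$ leaves at most a fixed fraction of any mass in the
set $\{\rho<3t/\varepsilon\}$. The part of the formula above the graph thus
lies in an ordinary Lebesgue space, where interpolation is immediate.

This argument replaces the following steps of \cite{CLY}: the barrier and
the Dirichlet Green function above the graph, the auxiliary Hardy spaces on
complete models and their duals, the separate proofs of the reverse $L^2$
and $L^p$ estimates, the weighted Green estimate, and the
Calder\'on--Zygmund decomposition with reiteration.

For $\mathfrak m\in C^N((0,\infty))$, put
$A_N(\mathfrak m)=\max_{0\leq j\leq N}\sup_{\lambda>0}
\lambda^j|\mathfrak m^{(j)}(\lambda)|$.

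\begin{theorem}\label{thm:D}
Suppose that $A_N(\mathfrak m)<\infty$ for an integer $N>(m+3)/2$. The
restriction of $\mathfrak m(\Delta)$ to $H^1_{S_c}(M)\cap L^2$ extends
uniquely to a bounded operator $H^1_{S_c}(M)\to L^1$, of norm at most
$C_NA_N(\mathfrak m)$. Moreover,
$\|\mathfrak m(\Delta)\|_{p\to p}\leq C_{p,N}A_N(\mathfrak m)$ for
$1<p<\infty$.
\end{theorem}

Here we keep the observation of \cite{CLY} that the commutator of $\Delta$
with the cutoff of an end has compact support, and has size $s^{-n}$ at
length scale $s$. We apply it to the wave equation, and only on the large
end. The comparison of the two functional calculi on five pairs of spectral
regions in \cite{CLY} is then unnecessary.

Three further ideas come from \cite{CLY}: the test functions in
Theorem \ref{thm:A}, the estimate of $\Nc a$ by the kernel of $\Delta P_t$,
and the use of a radial Hardy inequality. The stopping time in
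Lemma \ref{lem:low} is that of Chang and Fefferman \cite{CF}, applied to
tent spaces \cite{CMS}, with a Vitali selection as in \cite{AK}. The
construction of atoms by finite propagation is as in \cite{HLMMY}. The
dyadic decomposition of the Fourier transform of a multiplier is also
standard; see \cite{COSY}.

Section \ref{sec:geom} collects the volume and kernel bounds.
Sections \ref{sec:counter}--\ref{sec:FS} prove Theorem \ref{thm:A} and the
upper estimates. Section \ref{sec:high} proves \eqref{eq:key2} and the
reverse $L^2$ estimate. Section \ref{sec:wave} proves an $L^1$ bound which
is used for Theorem \ref{thm:C} in Section \ref{sec:hardy} and for
Theorem \ref{thm:D} in Section \ref{sec:mult}.

Constants may depend on $M$ and on fixed parameters such as
$c,\delta,\varepsilon,\beta,p,N$. The symbols $\lesssim$, $\gtrsim$ and
$\approx$ hide such constants.

\section{Volume and kernel estimates}\label{sec:geom}

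\subsection{Volumes of balls}
Put
$$
\begin{aligned}
v_x(r)&=r^m, & \sigma(x)&=\rho(x)^{n-m} &&\text{if }x\in E_m,\\
v_x(r)&=\min(r^m,r^n), & \sigma(x)&=1 &&\text{if }x\notin E_m.
\end{aligned}
$$
The function $\rho$ is $1$-Lipschitz, and $\rho\approx|x|$ on the ends. If
$d(x,y)\leq\rho(x)/2$, then $\rho(y)\approx\rho(x)$ and
$\sigma(y)\approx\sigma(x)$. We have
\begin{gather}
v_x(r)\lesssim V(x,r)\lesssim r^m,\qquad
\int_{B(x,r)}\sigma\,d\mu\lesssim r^n\qquad(r>0),\label{eq:vol}\\
V(x,r)\approx v_x(r)\qquad(r\leq\rho(x)/2).\label{eq:doub}
\end{gather}
For bounded $r$ these bounds follow from $V(x,r)\approx r^m$. Let $r$ be
large. Moving outwards from $x$, we find a model ball of radius comparable
to $r$ inside $B(x,r)$. The part of $B(x,r)$ in either end lies in a model
ball of radius $Cr$, and $|y|^{n-m}$ has integral $O(r^n)$ over any such
ball in $\mathbb R^m$. Finally, the ball misses $K$ if $r\leq\rho(x)/2$.
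We refer to \eqref{eq:doub} as local doubling.

All our kernel estimates are expressed by the function
$$
\kappa_r(x)=r^{-m}+\sigma(x)r^{-n}.
$$
The set $\{\rho<R\}$ lies in a ball of radius $CR$. Hence \eqref{eq:vol}
gives
\begin{equation}\label{eq:kappa}
\int_{B(z,r)}\kappa_r\,d\mu\leq C,\qquad
\int_{\{\rho<R\}}\kappa_r\,d\mu\leq C_A(R/r)^n\quad(R\leq Ar).
\end{equation}
We also need Caccioppoli's inequality: if $g\in\Dom\Delta$ and $B$ has
radius $r$, then
\begin{equation}\label{eq:cacc}
\|\nabla g\|_{L^2(\frac12B)}\lesssim
r^{-1}\|g\|_{L^2(B)}+r\|\Delta g\|_{L^2(B)} .
\end{equation}
It follows by pairing $\Delta g$ with $\zeta^2g$ for a Lipschitz cutoff
$\zeta$.

\subsection{The heat and Poisson kernels}
The heat kernel $h_t(x,z)$ is symmetric and nonnegative, with mass at most
one. We use the estimate
\begin{equation}\label{eq:heat}
h_{s^2}(x,z)\leq C\kappa_s(x)\exp\Bigl(-\frac{d(x,z)^2}{Cs^2}\Bigr),
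\qquad x,z\in M,\quad s>0 .
\end{equation}
This is a weakened form of the upper bounds of \cite{GS}, which are listed
for our manifold in \cite[Theorem A]{DLS}. In that list, the factor in front
of the Gaussian is $O(s^{-m})$ for $s\leq1$. For $s>1$ it is $O(s^{-n})$ in
all cases, and $O(s^{-m}+s^{-n}\rho(x)^{2-m})$ when $x\in E_m$.

We write the subordination formula as
$$
P_t=\int_0^\infty\phi_t(s)e^{-s^2\Delta}\,ds,\qquad
\phi_t(s)=\frac t{\sqrt\pi\,s^2}e^{-t^2/(4s^2)} .
$$
The function $\phi_t$ has integral one, and
\begin{equation}\label{eq:phi}
\phi_{Lt}\leq L\phi_t\quad(L\geq1),\qquad
|t\partial_t\phi_t|\lesssim\phi_{t/2},\qquad
|\partial_t^2\phi_t(s)|\lesssim s^{-3}e^{-t^2/(8s^2)} .
\end{equation}

\begin{lemma}\label{lem:poisson}
Let $(y,t)\in\Gamma_c(x)$, $z\in M$ and $D=t+d(x,z)$. Then
\begin{equation}\label{eq:poisson}
P_t(y,z)\lesssim tD^{-1}\kappa_D(x),\qquad
|\partial_t^2P_t(y,z)|\lesssim D^{-2}\kappa_D(x).
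\end{equation}
Moreover, for all $t,R>0$,
\begin{equation}\label{eq:escape}
P_t\one_{\{\rho<R\}}\lesssim\Bigl(\frac R{t+\rho}\Bigr)^n .
\end{equation}
\end{lemma}

\begin{proof}
We have $t+d(y,z)\geq D/2$ and $\kappa_s(y)\approx\kappa_s(x)$. Insert
\eqref{eq:heat} into the subordination formula, and use \eqref{eq:phi} and
$\int_0^\infty s^{-k}e^{-D^2/(Cs^2)}ds\approx D^{1-k}$ for $k>1$. This gives
\eqref{eq:poisson}.

To prove \eqref{eq:escape} at $z$, we may assume that
$r=(t+\rho(z))/2\geq R$. If $\rho(x)<R$, then $t+d(x,z)\geq r$, so
$P_t(x,z)\lesssim\kappa_r(x)$. Now integrate in $x$ and use
\eqref{eq:kappa}.
\end{proof}

In particular $\|P_t\|_{1\to\infty}\lesssim t^{-m}+t^{-n}$, and $P_t$ maps
$L^1$ into $L^2$. For $f\in L^1+L^\infty$ the extension $u$ is harmonic,
that is, $\partial_t^2u=\Delta u$. We give $M\times(0,\infty)$ the measure
$$
d\omega=d\mu\,\frac{dt}t .
$$
Since $M$ is connected and has infinite volume, $\Delta$ is injective on
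$L^2$. The spectral theorem therefore gives
\begin{equation}\label{eq:energy}
\|t\partial_tu\|_{L^2(\omega)}^2=\|t\nabla_yu\|_{L^2(\omega)}^2
=\tfrac14\|f\|_2^2 .
\end{equation}

\section{Counterexamples for the full cones}\label{sec:counter}

\begin{proof}[Proof of Theorem \ref{thm:A}]
For $R>r_0$, let $X_R\subset E_m$ and $Y_R\subset E_n$ be the annuli
$R<|x|<2R$. Their measures are comparable to $R^m$ and $R^n$. Fix $L_1\geq1$,
independent of $R$, such that $d(x,y)<\min(1,\beta)L_1R$ on $X_R\times Y_R$.
Fix a nonzero $\vartheta\in C_c^\infty((1,2))$ with $0\leq\vartheta\leq1$.
Put $f_R=\vartheta(|y|/R)$ on $E_n$ and $f_R=0$ elsewhere. Then
$\|f_R\|_p^p\approx R^n$ and $\|\nabla f_R\|_2\lesssim R^{-1}\|f_R\|_2$.

Let $g(t)=\langle P_tf_R,f_R\rangle$. Jensen's inequality for the spectral
measure of $f_R$, and the bound for $\|P_t\|_{1\to\infty}$, give
$$
R^ne^{-Ct/R}\lesssim g(t)\lesssim t^{-n}R^{2n},\qquad t\geq1 .
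$$
The lower bound shows that $\sup_{Y_R}P_{L_1R}f_R\gtrsim1$. Hence
$\mathcal N^\beta f_R\gtrsim1$ on $X_R$, which proves the first estimate.

For a large fixed $L_2$, the two bounds and Cauchy--Schwarz give
$$
R^n\lesssim g(L_1R)-g(L_2R)\lesssim
R^{n/2}\Bigl(\int_{L_1R}^{L_2R}\!\int_{Y_R}
t|\partial_tP_tf_R|^2\,d\mu\,dt\Bigr)^{1/2}.
$$
This cylinder lies in $\Gamma(x)$ for every $x\in X_R$, and
$V(y,t)\lesssim R^m$ on it. Thus $Sf_R\gtrsim R^{(n-m)/2}$ on $X_R$, which
proves the second estimate.
\end{proof}

\section{The restricted maximal function}\label{sec:max}

\begin{proof}[Proof of Theorem \ref{thm:B}(1)]
Young's inequality gives $\kappa_r(x)\lesssim v_x(r)^{-1}+\rho(x)^{-m}$.
Summing the first bound in \eqref{eq:poisson} over dyadic annuli, we obtain
a splitting of the kind used in \cite{DLS}:
$$
\Nc f(x)\lesssim\sup_{r>0}\frac1{v_x(r)}\int_{B(x,r)}|f|\,d\mu
+\rho(x)^{-m}\|f\|_1 .
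$$
By \eqref{eq:vol}, $\rho^{-m}\in L^{1,\infty}$. Let $Q$ be $E_m$ or
$M\setminus E_m$. For $x\in Q$, \eqref{eq:vol} gives
$\mu(Q\cap B(x,3r))\lesssim v_x(r)$. The Vitali covering lemma shows that
the supremum is of weak type $(1,1)$ on each $Q$. Since
$\Nc f\leq\|f\|_\infty$, Marcinkiewicz interpolation completes the proof.
\end{proof}

\begin{lemma}\label{lem:atom}
For $f\in\HA$ we have $\|\Nc f\|_1\lesssim\|f\|_{\HA}$.
\end{lemma}

\begin{proof}
The kernel of $P_t$ is bounded, so
$\Nc(\sum\lambda_\nu a_\nu)\leq\sum|\lambda_\nu|\Nc a_\nu$. It suffices to
treat one atom $a=\Delta b$, with ball $B$ of radius $r$. The integral of
$\Nc a$ over $2B$ is at most $C\mu(2B)^{1/2}\|a\|_2\leq C$. Since
$P_ta=\partial_t^2P_tb$, estimate \eqref{eq:poisson} gives
$$
\int_{M\setminus2B}\Nc a\,d\mu\lesssim
\int_B|b(z)|\int_{d(x,z)>r}\frac{\kappa_{d(x,z)}(x)}{d(x,z)^2}
\,d\mu(x)\,d\mu(z)\lesssim r^{-2}\|b\|_1\leq1 .
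$$
In the middle step we applied \eqref{eq:kappa} on dyadic annuli about $z$.
\end{proof}

\section{The Fefferman--Stein inequality}\label{sec:FS}

Let $\Psi\geq0$ be Lipschitz with compact support in $M\times(0,\infty)$.
Testing the equation for $u$ with $t\Psi^2u$, and integrating once more by
parts in $t$, we get
$$
\iint t\Psi^2|\nabla u|^2
=-2\operatorname{Re}\iint t\Psi\overline u\,\nabla u\cdot\nabla\Psi
+\iint|u|^2\Psi\,\partial_t\Psi .
$$
Double integrals in this section are taken with respect to $d\mu\,dt$. By
Young's inequality,
\begin{equation}\label{eq:wcacc}
\iint t\Psi^2|\nabla u|^2\leq
4\iint|u|^2\bigl(t|\nabla\Psi|^2+\Psi|\nabla\Psi|\bigr).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:B}(2) and (3)]
Put $\ell=\ell(y,t)=\min(t,2c\rho(y))$. Since $\rho$ is $1$-Lipschitz,
\begin{equation}\label{eq:shadow}
B(y,\ell/4)\subset\{x:(y,t)\in\Gamma_c(x)\}\subset B(y,\ell).
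\end{equation}
Let $O$ be the union of the balls $B(y,3\ell)$ with $|u(y,t)|>\lambda$. Any
compact subset of $O$ is covered by the triples of a finite disjoint family
of these balls. We have $9\ell\leq\rho(y)/2$ and
$B(y,\ell/4)\subset\{\Nc f>\lambda\}$. Local doubling gives
\begin{equation}\label{eq:O}
\mu(O)\lesssim\mu\{\Nc f>\lambda\}.
\end{equation}

Let $E$ be a nonempty compact subset of $M\setminus O$. Put
$\eta(s)=\min(1,(3-s)_+)$ and, for $0<\tau<1$,
$$
\Psi(y,t)=\eta\Bigl(\frac{d(y,E)+\tau}\ell\Bigr)
\bigl((\ell/t)^{3/2}-\tau\bigr)_+ .
$$
Where $\Psi>0$, we have $d(y,E)<6c\rho(y)$ and
$\tau/3<t<2c\tau^{-2/3}\rho(y)$. Thus $\Psi$ has compact support. At the
same points $B(y,3\ell)$ meets $E$, so
$$
|u(y,t)|\leq\min(\lambda,\Nc f(y)).
$$
Fix $y$. For $t<2c\rho(y)$, the gradient of $\Psi$ is $O(1/t)$, and it
vanishes unless $2t\leq d(y,E)+\tau\leq3t$. For $t>2c\rho(y)=\ell$, we have
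$\Psi+\ell|\nabla\Psi|\lesssim(\ell/t)^{3/2}$. Consequently
$$
\int_0^\infty\bigl(t|\nabla\Psi|^2+\Psi|\nabla\Psi|\bigr)\,dt\leq C
$$
for almost every $y$, uniformly in $E$ and $\tau$.

By \eqref{eq:vol} and \eqref{eq:doub},
$V(y,\ell)/V(y,t)\lesssim(\ell/t)^3$. Also, $\Psi^2\to(\ell/t)^3$ as
$\tau\downarrow0$ wherever $d(y,E)<\ell$. Tonelli's theorem,
\eqref{eq:shadow}, Fatou's lemma and \eqref{eq:wcacc} now give
$$
\int_E(\Sc f)^2d\mu\lesssim\iint_{d(y,E)<\ell}t(\ell/t)^3|\nabla u|^2
\lesssim\int_M\min(\lambda,\Nc f)^2\,d\mu .
$$
The last integral equals $2\int_0^\lambda s\,\mu\{\Nc f>s\}\,ds$. Take the
supremum over $E$. Chebyshev's inequality and \eqref{eq:O} prove (2).

Integration of (2) against $\lambda^{p-1}d\lambda$ gives
\begin{equation}\label{eq:SN}
\|\Sc f\|_p\lesssim\|\Nc f\|_p,\qquad 0<p<2 .
\end{equation}
Together with (1), this proves (3) for $p<2$. For $p=2$, Tonelli and
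\eqref{eq:energy} give $\|\Sc f\|_2^2\leq\|Sf\|_2^2=\frac12\|f\|_2^2$.
\end{proof}

\section{Large heights and the reverse \texorpdfstring{$L^2$}{L2} estimate}
\label{sec:high}

Fix $0<\varepsilon\leq c/2$, and put
$$
\Lo=\{(y,t):0<t\leq\varepsilon\rho(y)\},\qquad
\Up=\{(y,t):t>\varepsilon\rho(y)\}.
$$
The section of $\Up$ at height $t$ is $\Omega_t=\{\rho<t/\varepsilon\}$.
Lebesgue spaces on $\Lo$ and $\Up$ are taken with respect to $\omega$.
Define
$$
\A F(x)^2=\int_{\Lo\cap\Gamma(x)}|F(y,t)|^2\,\frac{d\omega}{V(y,t)} .
$$
On $\Lo\cap\Gamma(x)$ we have $t\leq c\rho(x)$, $\rho(y)\approx\rho(x)$ and
$V(y,t)\approx V(x,t)$. The first of these facts and Tonelli's theorem give
\begin{equation}\label{eq:A}
\A(t\nabla u)\leq\Sc f,\qquad \|\A F\|_2=\|F\|_{L^2(\Lo)} .
\end{equation}

\begin{lemma}\label{lem:hardy}
Let $1\leq p<\infty$ and $\alpha<n$. For every smooth $g\in L^2(M)$ and every
$R>0$,
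$$
\int_{\{\rho\geq R\}}|g|^p\rho^{-\alpha}\,d\mu\leq
C_{p,\alpha}\int_{\{\rho\geq R\}}|\nabla g|^p\rho^{p-\alpha}\,d\mu .
$$
\end{lemma}

\begin{proof}
On almost every radial ray $\liminf_{r\to\infty}|g(r)|=0$, so
$|g(r)|\leq\int_1^\infty r|g'(sr)|\,ds$. Minkowski's inequality gives, for
$k>\alpha$,
$$
\int_a^\infty|g|^pr^{k-\alpha-1}\,dr\leq
\Bigl(\frac p{k-\alpha}\Bigr)^p\int_a^\infty|rg'|^pr^{k-\alpha-1}\,dr .
$$
With $k=m$ and $k=n$, this bounds the integrals over the two ends. If
$R\leq1$, the integral over $K$ remains. It is bounded by means of the
Poincar\'e inequality on the bounded connected smooth domain $\{\rho<2\}$:
$$
\|g\|_{L^p(K)}\lesssim\|\nabla g\|_{L^p(\{\rho<2\})}
+\|g\|_{L^p(\{1<\rho<2\})} .
$$
This proves the lemma.
\end{proof}

\begin{proposition}\label{prop:high}
If $1\leq p\leq2$ and $f\in L^1+L^2$, then
$$
\|t\partial_tu\|_{L^p(\Up)}\lesssim\|\A(t\nabla_yu)\|_p .
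$$
\end{proposition}

\begin{proof}
Put $q(y,t)=P_t\one_{\Omega_{3t}}(y)$. We claim that, for some $\gamma>0$,
\begin{equation}\label{eq:q}
q\lesssim(t/\rho)^n,\qquad q\leq1-\gamma .
\end{equation}
The first bound follows from \eqref{eq:escape}. That estimate also gives
$L\geq1$ such that $P_{Lt}\one_{\Omega_{3t}}\leq1/2$ for all $t$. By
\eqref{eq:phi}, the density $\phi_t-L^{-1}\phi_{Lt}$ is nonnegative, and its
integral is $1-1/L$. Therefore
$$
q=(P_t-L^{-1}P_{Lt})\one_{\Omega_{3t}}+L^{-1}P_{Lt}\one_{\Omega_{3t}}
\leq1-\frac1{2L}.
$$

\smallskip
\noindent\emph{Absorption.}
Put
$$
I_T=\int_{\Up\cap\{t<T\}}|u|^p\,d\omega,\qquad Z=\int_\Lo|u|^pq\,d\omega .
$$
The region defining $I_T$ is relatively compact in $M\times(0,\infty)$, so
$I_T<\infty$. Jensen's inequality gives
$|u(\cdot,2t)|^p\leq P_t(|u(\cdot,t)|^p)$. Since $P_t$ is symmetric,
$$
I_T=\int_0^{T/2}\!\int_{\Omega_{2t}}|u(y,2t)|^p\,d\mu\,\frac{dt}t
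\leq\int_{\{t<T\}}|u|^pq\,d\omega\leq(1-\gamma)I_T+Z .
$$
Thus $I_T\leq Z/\gamma$ for all $T$, and $\int|u|^pq\,d\omega\leq Z/\gamma$.

Next, $(\partial_tu)(\cdot,3t)=(\partial_sP_s)|_{s=2t}\,u(\cdot,t)$. By
\eqref{eq:phi} and Jensen's inequality,
$|t(\partial_tu)(\cdot,3t)|^p\lesssim P_t(|u(\cdot,t)|^p)$. Integrating over
$\Omega_{3t}$ and then in $t$, we obtain
$$
\|t\partial_tu\|_{L^p(\Up)}^p\lesssim\int|u|^pq\,d\omega\lesssim Z .
$$

\smallskip
\noindent\emph{The estimate of $Z$.}
Let $\alpha=p+\frac12<n$. On $\Lo$ we have $q\lesssim(t/\rho)^\alpha$. Apply
Lemma \ref{lem:hardy} to $u(\cdot,t)\in L^2$ with $R=t/\varepsilon$, and
then use Tonelli's theorem:
$$
Z\lesssim\int_\Lo|t\nabla_yu|^p\Bigl(\frac t\rho\Bigr)^{1/2}d\omega
=\int_M\int_{\Lo\cap\Gamma(x)}|t\nabla_yu|^p
\Bigl(\frac t{\rho(y)}\Bigr)^{1/2}\frac{d\omega}{V(y,t)}\,d\mu(x).
$$
The measure $(t/\rho(y))^{1/2}V(y,t)^{-1}d\omega$ on $\Lo\cap\Gamma(x)$ has
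mass at most $C\int_0^{\rho(x)}(t/\rho(x))^{1/2}dt/t\leq C$. Since $p\leq2$,
H\"older's inequality bounds the inner integral by $C\A(t\nabla_yu)(x)^p$.
\end{proof}

\begin{corollary}\label{cor:L2}
For $f\in L^2$ we have
$\|f\|_2\lesssim\|\A(t\nabla u)\|_2\leq\|\Sc f\|_2$.
\end{corollary}

\begin{proof}
By \eqref{eq:energy},
$\frac14\|f\|_2^2=\|t\partial_tu\|_{L^2(\Lo)}^2+\|t\partial_tu\|_{L^2(\Up)}^2$.
Apply \eqref{eq:A} and Proposition \ref{prop:high}.
\end{proof}

This is Theorem \ref{thm:B}(4) for $p=2$. As in \cite{CLY}, the lower bound
involves only the heights $t\leq\varepsilon\rho(y)$.

\section{An \texorpdfstring{$L^1$}{L1} estimate from the wave equation}
\label{sec:wave}

Let $G$ be even, with $\widehat G$ smooth and supported in $[-R,R]$. Then
$$
G(s\sqrt\Delta)=\frac1{2\pi}\int_{-R}^R\widehat G(\tau)
\cos(\tau s\sqrt\Delta)\,d\tau .
$$
By finite propagation speed \cite{CGT}, this operator enlarges supports by a
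distance of at most $Rs$.

Put $J=(1+s^2\Delta)^{-1}$. This is a contraction on $L^1$, and
$(m-1)!\,J^m=\int_0^\infty e^{-v}v^{m-1}e^{-vs^2\Delta}\,dv$. Estimate
\eqref{eq:heat}, interpolation and duality give
\begin{equation}\label{eq:J}
|J^mg|\lesssim\kappa_s\|g\|_1,\qquad
\|J^m\|_{1\to2}=\|J^m\|_{2\to\infty}\lesssim s^{-m/2}+s^{-n/2}.
\end{equation}

\begin{proposition}\label{prop:wave}
Let $G$ be as above with $R\geq1$, and put
$H(\lambda)=(1+\lambda^2)^{3m+1}G(\lambda)$. For all $s>0$ and
$f\in L^1\cap L^2$,
$$
\|G(s\sqrt\Delta)f\|_1\leq CR^{m/2+1}\|\widehat H\|_1\|f\|_1 .
$$
\end{proposition}

\begin{proof}
After splitting $f$ into pieces with disjoint supports, we may assume that
$f$ is supported in a ball of radius $s$ and that $\|f\|_1=1$. Then
$G(s\sqrt\Delta)f$ is supported in a ball $B$ of radius $3Rs$, and
$$
G(s\sqrt\Delta)f=\frac1{2\pi}\int_{-R}^R\widehat H(\tau)J^mw_\tau\,d\tau,
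\qquad w_\tau=\cos(\tau s\sqrt\Delta)J^{2m+1}f .
$$
It suffices to prove that
\begin{equation}\label{eq:goal}
\|J^mw_\tau\|_{L^1(B)}\lesssim R^{m/2+1},\qquad|\tau|\leq R .
\end{equation}
For $s\leq1$, this follows from Cauchy--Schwarz, \eqref{eq:J} and
$\mu(B)\lesssim(Rs)^m$.

Let $s>1$. Fix a smooth $\chi$ with $0\leq\chi\leq1$, supported in $E_m$ and
equal to one on $E_m\cap\{\rho\geq2\}$. By \eqref{eq:vol},
$\mu(B\cap\{\chi<1\})\lesssim(Rs)^n$. Cauchy--Schwarz and \eqref{eq:J}
therefore prove \eqref{eq:goal} for $(1-\chi)J^mw_\tau$.

We regard $\chi J^mw_\tau$ as a function on $\mathbb R^m$. Let $\Delta_0$ be
the Euclidean Laplacian and $J_0=(1+s^2\Delta_0)^{-1}$. If $g\in\Dom\Delta$,
then $\chi g\in\Dom\Delta_0$ and
$$
\mathcal Cg:=\Delta_0(\chi g)-\chi\Delta g
=g\,\Delta\chi-2\nabla\chi\cdot\nabla g .
$$
This function is supported in a fixed compact set. By \eqref{eq:cacc},
$\|\mathcal Cg\|_1\lesssim\|g\|_\infty+\|\Delta g\|_\infty$. For $l\geq0$,
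both $J^lw_\tau$ and $\Delta J^lw_\tau$ have the form $J^mTJ^mf$, where $T$
is a contraction on $L^2$. Hence \eqref{eq:J} gives
\begin{equation}\label{eq:comm}
s^2\|\mathcal CJ^lw_\tau\|_1\lesssim s^{2-n}\leq1,
\qquad l\geq0,\quad\tau\in\mathbb R .
\end{equation}
The identity $\chi J=J_0\chi+s^2J_0\mathcal CJ$, applied $m$ times, yields
$$
\chi J^mw_\tau=J_0^m(\chi w_\tau)
+s^2\sum_{l=1}^mJ_0^{m-l+1}\mathcal CJ^lw_\tau .
$$
The last term is bounded in $L^1$, by \eqref{eq:comm} and the
$L^1$ contractivity of $J_0$.

For the first term, observe that
$$
(\partial_\tau^2+s^2\Delta_0)(\chi w_\tau)=s^2\mathcal Cw_\tau,\qquad
\|\chi w_0\|_1\leq1,\qquad\partial_\tau w_\tau|_{\tau=0}=0 .
$$
The Duhamel kernel of this equation has symbol $\sin(\tau s|\xi|)/(s|\xi|)$.
Thus \eqref{eq:comm} gives
$$
|\widehat{\chi w_\tau}(\xi)|\lesssim1+\frac R{s|\xi|},\qquad|\tau|\leq R .
$$
Since $m>2$, Plancherel's theorem gives
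$\|J_0^m(\chi w_\tau)\|_2\lesssim Rs^{-m/2}$. Cauchy--Schwarz on $B\cap E_m$
completes the proof of \eqref{eq:goal}.
\end{proof}

\section{The Hardy space: atoms and interpolation}\label{sec:hardy}

Take $\varepsilon=\min(c/2,\delta/6)$ in Section \ref{sec:high}. Let
$1\leq p<2$ and $\theta=2-2/p$. Besides the interpolation property of linear
maps, we use two facts about the real method for $p>1$. First,
$(L^1,L^2)_{\theta,p}=L^p$, with constants independent of the measure space
\cite[Theorem 5.2.1]{BL}. Thus $\X_p$ is a Banach space continuously
embedded in $L^p$. Second, if $g_j\in\HA\cap L^2$ and
$g=\sum_{j\in\mathbb Z}g_j$ in $L^2$, then
\begin{equation}\label{eq:Jmethod}
\|g\|_{\X_p}^p\lesssim\sum_j2^{-j\theta p}
\bigl(\|g_j\|_{\HA}+2^j\|g_j\|_2\bigr)^p;
\end{equation}
see \cite[Lemma 3.2.3 and Theorem 3.3.1]{BL}.

Choose an even $\Phi\geq0$ with $\widehat\Phi\in C_c^\infty((-1,1))$. Put
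$\psi(\lambda)=\lambda^2\Phi(\lambda)$, and normalize $\Phi$ so that
$\int_0^\infty\psi(\lambda)e^{-\lambda}d\lambda=1$. Define
$$
\Pi F=\int_0^\infty\psi(t\sqrt\Delta)F(\cdot,t)\,\frac{dt}t .
$$
By duality and the spectral theorem, $\Pi$ is bounded from $L^2(\omega)$ to
$L^2(M)$, and
\begin{equation}\label{eq:calderon}
\Pi(-t\partial_tP_tf)=f,\qquad f\in L^2 .
\end{equation}
If $F\in L^2(\omega)$ vanishes for $t>T$, then, as $\Delta$ is closed,
\begin{equation}\label{eq:b}
\Pi F=\Delta b,\qquad
b=\int_0^Tt^2\Phi(t\sqrt\Delta)F(\cdot,t)\,\frac{dt}t,\qquad
\|b\|_2\lesssim T^2\|F\|_{L^2(\omega)} .
\end{equation}

\subsection{The part below the graph}

\begin{lemma}\label{lem:low}
If $F\in L^2(\Lo)$ and $\A F\in L^p$, then
$\|\Pi F\|_{\X_p}\lesssim\|\A F\|_p$.
\end{lemma}

\begin{proof}
Let $T\subset\Lo$ and $E\subset M$ be measurable, and suppose that
$\mu(E\cap B(y,t))\geq V(y,t)/2$ for all $(y,t)\in T$. Tonelli's theorem
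gives
\begin{equation}\label{eq:half}
\int_T|F|^2\,d\omega\leq2\int_E(\A F)^2\,d\mu .
\end{equation}
Put $O_k=\{\A F>2^k\}$ and $\mu_k=\mu(O_k)$. Then
$\sum_k2^{kp}\mu_k\lesssim\|\A F\|_p^p$. Let $T_k$ be the set of
$(y,t)\in\Lo$ for which $k$ is the largest integer with
$$
\mu(O_k\cap B(y,t))>V(y,t)/2 .
$$
Taking $E=\{\A F=0\}$ in \eqref{eq:half} shows that $F=0$ almost everywhere
outside $\bigcup_kT_k$.

Fix $k$. The balls $B(y,t)$ with $(y,t)\in T_k$ have measure less than
$2\mu_k$, and hence bounded radii. The Vitali lemma selects disjoint balls
$B_i$ among them, of radii $r_i$, such that every $B(y,t)$ in the family
meets some $B_i$ with $t\leq2r_i$. Assign $(y,t)$ to the first such $i$.
This partitions $T_k$ into sets $T_{k,i}$, on which $B(y,t)\subset5B_i$.
Put $F_{k,i}=F\one_{T_{k,i}}$. Local doubling and \eqref{eq:half}, with
$E=5B_i\setminus O_{k+1}$, give
$$
\|F_{k,i}\|_{L^2(\omega)}^2\lesssim4^k\mu(B_i).
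$$
By \eqref{eq:b} and finite propagation, $\Pi F_{k,i}$ is $C2^k\mu(B_i)$
times an atom with ball $6B_i$. This ball is allowed because
$6\varepsilon\leq\delta$. Since $\sum_i\mu(B_i)\leq2\mu_k$, the function
$f_k=\Pi(F\one_{T_k})$ satisfies
$$
\|f_k\|_{\HA}\lesssim2^k\mu_k,\qquad\|f_k\|_2\lesssim2^k\mu_k^{1/2}.
$$
We have $\Pi F=\sum_kf_k$ unconditionally in $L^2$. This proves the lemma
for $p=1$.

For $p>1$, let $g_j$ be the sum of those $f_k$ with $4^{j-1}<\mu_k\leq4^j$.
If there is such a $k$, there is a largest one, say $k_j$, and
$$
\|g_j\|_{\HA}+2^j\|g_j\|_2\lesssim2^{k_j}4^j .
$$
Since $(2-\theta)p=2$, estimate \eqref{eq:Jmethod} gives
$\|\Pi F\|_{\X_p}^p\lesssim\sum_j2^{k_jp}4^j\leq4\sum_k2^{kp}\mu_k$.
\end{proof}

\subsection{The part above the graph}

We need a locally finite smooth partition of unity $\{\chi_j\}$ and balls
$B_j=B(x_j,r_j)$ of bounded overlap, with
$$
r_j=\delta\rho(x_j),\qquad\supp\chi_j\subset\tfrac12B_j,\qquad
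|\chi_j|+r_j|\nabla\chi_j|+r_j^2|\Delta\chi_j|\leq C .
$$
Far out on each end, take a sufficiently fine Whitney partition of the
punctured Euclidean factor, constant in the sphere variable. Finitely many
further functions cover the compact remainder.

\begin{lemma}\label{lem:up}
If $F\in L^2(\Up)$ vanishes for $t>T$, then
$\|\Pi F\|_{\X_p}\lesssim\|F\|_{L^p(\Up)}$, with a constant independent
of $T$.
\end{lemma}

\begin{proof}
It suffices to treat $p=1$. The map $\Pi$ then extends by density to
$L^1(\Up\cap\{t\leq T\})$, and we interpolate with its $L^2$ bound.

Apply Proposition \ref{prop:wave} to $(1+\lambda^2)^m\Phi$ and
$(1+\lambda^2)^m\psi$, with $R=1$ and $s=t$. Together with the first bound
in \eqref{eq:J}, it gives
$$
|\Phi(t\sqrt\Delta)g|+|\psi(t\sqrt\Delta)g|\lesssim\kappa_t\|g\|_1 .
$$
If $g$ vanishes outside $\Omega_t$, the left side vanishes outside
$\Omega_{2t}$. On that set $t/\rho\gtrsim1$. The function $b$ in
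\eqref{eq:b} therefore has compact support, and
$\rho^{-2}|b|+|\Delta b|\lesssim W_2$, where
$$
W_a(x)=\int_0^T\one_{\Omega_{at}}(x)\frac{t^2}{\rho(x)^2}\,\kappa_t(x)\,
\|F(\cdot,t)\|_1\,\frac{dt}t .
$$
On $B_j$ the function $\rho$ varies by a factor less than two, so
$\sup_{B_j}W_2\lesssim\inf_{B_j}W_4$. By \eqref{eq:cacc},
$$
\begin{aligned}
r_j^{-2}\|\chi_jb\|_2+\|\Delta(\chi_jb)\|_2
&\lesssim r_j^{-2}\|b\|_{L^2(B_j)}+\|\Delta b\|_{L^2(B_j)}\\
&\lesssim\mu(B_j)^{-1/2}\int_{B_j}W_4\,d\mu .
\end{aligned}
$$
Thus $\Pi F=\sum_j\Delta(\chi_jb)$ is a finite combination of atoms, and the
sum of the coefficients is at most $C\|W_4\|_1$. Finally, apply
\eqref{eq:kappa} on the sets $\Omega_{2^{2-l}t}\setminus\Omega_{2^{1-l}t}$.
Since $n>2$,
$$
\int_{\Omega_{4t}}\frac{t^2}{\rho^2}\,\kappa_t\,d\mu
\lesssim\sum_{l\geq0}2^{2l}2^{-nl}\leq C .
$$
Hence $\|W_4\|_1\lesssim\|F\|_{L^1(\Up)}$.
\end{proof}

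\subsection{The characterizations}

\begin{proposition}\label{prop:key}
Let $1\leq p<2$ and $f\in L^1+L^2$. If $\A(t\nabla u)\in L^p$, then
$f\in\X_p$ and $\|f\|_{\X_p}\lesssim\|\A(t\nabla u)\|_p$. In particular,
\eqref{eq:key} holds.
\end{proposition}

\begin{proof}
Put $F_k=-t\partial_tu\,\one_{\{1/k<t<k\}}$. Since $P_tf\in L^2$ for $t>0$,
we have $F_k\in L^2(\omega)$. Lemmas \ref{lem:low} and \ref{lem:up} give
$$
\|\Pi F_k-\Pi F_l\|_{\X_p}\lesssim
\|\A(F_k-F_l)\|_p+\|F_k-F_l\|_{L^p(\Up)} .
$$
By Proposition \ref{prop:high} and dominated convergence, $\Pi F_k$
converges in $\X_p$ to some $g$. As $F_1=0$, we also get
$\|g\|_{\X_p}\lesssim\|\A(t\nabla u)\|_p$.

For $s>0$, apply \eqref{eq:calderon} to $P_sf\in L^2$. It shows that
$P_s\Pi F_k\to P_sf$ in $L^2$. The same sequence tends to $P_sg$ in $L^p$.
Hence $P_sf=P_sg$. Letting $s\downarrow0$ in $L^1+L^2$ gives $f=g$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:B}(4) and \ref{thm:C}]
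Let $f\in L^1+L^2$, and let each norm be infinite outside its space. By
\eqref{eq:key}, \eqref{eq:SN} and Lemma \ref{lem:atom},
$$
\|f\|_{\HA}\lesssim\|\Sc f\|_1\lesssim\|\Nc f\|_1\lesssim\|f\|_{\HA}.
$$
The space completed in Definition \ref{def:H} is therefore $\HA\cap L^2$,
with a norm equivalent to that of $\HA$. It contains the finite sums of
atoms, so its completion is $\HA$. This proves (i), and the same chain
proves (ii).

For $1<p<2$, we use Theorem \ref{thm:B}(1) in place of
Lemma \ref{lem:atom}:
$$
\|f\|_p\lesssim\|f\|_{\X_p}\lesssim\|\Sc f\|_p\lesssim\|\Nc f\|_p
\lesssim\|f\|_p .
$$
This proves (iii). With Corollary \ref{cor:L2}, it also proves
Theorem \ref{thm:B}(4).
\end{proof}

\section{Spectral multipliers}\label{sec:mult}

Let $\gamma=N-(m+3)/2>0$. Choose an even $\eta\in C_c^\infty((-1,1))$ which
equals one on $[-1/2,1/2]$ and is nonincreasing on $[0,\infty)$. Put
$\vartheta(\lambda)=\eta(\lambda)-\eta(2\lambda)\geq0$. The functions
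$\vartheta_1=\eta$ and $\vartheta_R=\vartheta(\cdot/R)$, $R=2,4,8,\dots$,
have sum one.

\begin{lemma}\label{lem:band}
Let $G\in C^N(\mathbb R)$ be even and supported in $[-1,1]$. Define $G^R$ by
$\widehat{G^R}=\vartheta_R\widehat G$. Then $G=\sum_RG^R$ uniformly, and
$$
\sup_{s>0}\|G^R(s\sqrt\Delta)\|_{1\to1}\lesssim R^{-\gamma}\|G\|_{C^N}.
$$
\end{lemma}

\begin{proof}
Plancherel's theorem, applied to $\lambda^lG$, gives
$\|(1+|\tau|)^N\widehat G^{(l)}\|_2\leq C_l\|G\|_{C^N}$ for every $l\geq0$.
In particular $\widehat G\in L^1$, which gives the uniform convergence. On
the support of $\vartheta_R$ we have $|\tau|\leq R$ and $1+|\tau|\approx R$.
By the Leibniz rule and Cauchy--Schwarz,
$$
\|(1-\partial_\tau^2)^{3m+1}(\vartheta_R\widehat G)\|_1
\lesssim R^{1/2-N}\|G\|_{C^N}.
$$
Now apply Proposition \ref{prop:wave}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
We may assume that $A_N(\mathfrak m)=1$. For $s\in2^{\mathbb Z}$, put
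$G_s(\lambda)=\mathfrak m(\lambda^2/s^2)\vartheta(\lambda)$. Both $G_s$ and
$\lambda^2G_s$ are bounded in $C^N$, uniformly in $s$. The operators
$$
T_k=\sum_{2^{-k}\leq s\leq2^k}G_s(s\sqrt\Delta)
$$
are contractions on $L^2$ and converge strongly to $\mathfrak m(\Delta)$.
By Lemma \ref{lem:band}, each of them is bounded on $L^1$.

Let $a=\Delta b$ be an atom with ball $B$ of radius $r$. Local doubling
gives $\|T_ka\|_{L^1(2B)}\leq C$. If $Rs<r$, then $G_s^R(s\sqrt\Delta)a$
vanishes outside $2B$. Hence Lemma \ref{lem:band} gives
$$
\|G_s(s\sqrt\Delta)a\|_{L^1(M\setminus2B)}\lesssim
\sum_{R\geq r/s}R^{-\gamma}\lesssim(s/r)^\gamma,\qquad s<r .
$$
For $s\geq r$, the same lemma gives
$$
\|G_s(s\sqrt\Delta)a\|_1=s^{-2}\|(\lambda^2G_s)(s\sqrt\Delta)b\|_1
\lesssim(r/s)^2 .
$$
Summing in $s$, we find that $\|T_ka\|_1\leq C$ uniformly in $k$ and $a$.

Since $T_k$ is continuous on $L^1$, it may be applied term by term to an
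atomic series. Thus $\|T_kf\|_1\leq C\|f\|_{\HA}$. If also $f\in L^2$, a
subsequence of $T_kf$ tends to $\mathfrak m(\Delta)f$ almost everywhere, and
Fatou's lemma gives
$$
\|\mathfrak m(\Delta)f\|_1\leq C\|f\|_{\HA},\qquad f\in\HA\cap L^2 .
$$
This subspace is dense in $\HA=H^1_{S_c}(M)$, so the bounded extension
exists and is unique. It is consistent with the $L^2$ operator, and
Theorem \ref{thm:C}(iii) gives the $L^p$ bound for $1<p<2$. For $p>2$, apply
this bound to $\overline{\mathfrak m}$ and use duality.
\end{proof}

\section{Further remarks}

\begin{remark}
Proposition \ref{prop:key} involves only $\A(t\nabla u)$, and its proof
allows any smaller $\varepsilon>0$. The cones truncated at height
$\varepsilon\rho(y)$ therefore define the same Hardy space, and they give an
equivalent norm on $L^p$ for $1<p\leq2$. By Theorem \ref{thm:C}(i), the
Hardy space depends neither on $c$ nor on $\delta$.
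\end{remark}

\begin{remark}
Apart from \eqref{eq:heat}, the assumption $n>2$ is used three times. It
gives the decay $(\ell/t)^3$ in Section \ref{sec:FS}, the choice of $\alpha$
with $p<\alpha<n$ in Proposition \ref{prop:high}, and the convergence of the
last series in Lemma \ref{lem:up}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AK} A. Amenta and M. Kemppainen, \emph{Non-uniformly local tent
spaces}, Publ. Mat. \textbf{59} (2015), 245--270.

\bibitem{BS} J. Bailey and A. Sikora, \emph{Vertical and horizontal square
functions on a class of non-doubling manifolds}, arXiv:2103.04087.

\bibitem{BL} J. Bergh and J. L\"ofstr\"om, \emph{Interpolation spaces. An
introduction}, Springer, Berlin, 1976.

\bibitem{BDLW} T. A. Bui, X. T. Duong, J. Li and B. D. Wick,
\emph{Functional calculus of operators with heat kernel bounds on
non-doubling manifolds with ends}, arXiv:1804.11099.

\bibitem{CF} S.-Y. A. Chang and R. Fefferman, \emph{A continuous version of
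duality of $H^1$ with BMO on the bidisc}, Ann. of Math. (2) \textbf{112}
(1980), 179--201.

\bibitem{CGT} J. Cheeger, M. Gromov and M. Taylor, \emph{Finite propagation
speed, kernel estimates for functions of the Laplace operator, and the
geometry of complete Riemannian manifolds}, J. Differential Geom.
\textbf{17} (1982), 15--53.

\bibitem{CLY} P. Chen, J. Li and L. Yan, \emph{Poisson area and
non-tangential maximal functions on manifolds with ends and applications},
arXiv:2611.04177.

\bibitem{COSY} P. Chen, E. M. Ouhabaz, A. Sikora and L. Yan,
\emph{Restriction estimates, sharp spectral multipliers and endpoint
estimates for Bochner--Riesz means}, J. Anal. Math. \textbf{129} (2016),
219--283.

\bibitem{CMS} R. R. Coifman, Y. Meyer and E. M. Stein, \emph{Some new
function spaces and their applications to harmonic analysis}, J. Funct.
Anal. \textbf{62} (1985), 304--335.

\bibitem{DLS} X. T. Duong, J. Li and A. Sikora, \emph{Boundedness of maximal
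functions on non-doubling manifolds with ends}, Proc. Centre Math. Appl.
Austral. Nat. Univ. \textbf{45}, 37--47; arXiv:1302.0146.

\bibitem{FS} C. Fefferman and E. M. Stein, \emph{$H^p$ spaces of several
variables}, Acta Math. \textbf{129} (1972), 137--193.

\bibitem{GS} A. Grigor'yan and L. Saloff-Coste, \emph{Heat kernel on
manifolds with ends}, Ann. Inst. Fourier (Grenoble) \textbf{59} (2009),
1917--1997.

\bibitem{HLMMY} S. Hofmann, G. Lu, D. Mitrea, M. Mitrea and L. Yan,
\emph{Hardy spaces associated to non-negative self-adjoint operators
satisfying Davies--Gaffney estimates}, Mem. Amer. Math. Soc. \textbf{214}
(2011), no. 1007.

\bibitem{L} J. Li, \emph{On Fefferman--Stein type inequality on Shilov
boundaries and applications}, arXiv:2311.05291.

\bibitem{Stein} E. M. Stein, \emph{Topics in harmonic analysis related to
the Littlewood--Paley theory}, Ann. of Math. Stud. 63, Princeton University
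Press, 1970.

\end{thebibliography}

\end{document}
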